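\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\RE}{Re}
\newcommand{\D}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\HH}{\mathsf H}
\newcommand{\ZZ}{\mathfrak Z}
\allowdisplaybreaks

\title{Sun's series via log-sine integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32; 11B65}

\begin{document}

\begin{abstract}
We give a short elementary proof of Y.~Zhou's theorems that express Z.-W.~Sun's
binomial harmonic series as cyclotomic multiple zeta values of levels $4$, $8$,
$12$, $16$ and $24$. The proof needs no branch cuts of polylogarithms, no
regularization and no computer algebra. For one family of series it lowers the
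level from $24$ to $12$.
\end{abstract}

\maketitle

\section{Introduction}

Zhi-Wei Sun \cite[Section~2]{Sun} conjectured the values of many series in which
one of the binomial coefficients $\binom{2k}k$, $\binom{3k}k$, $\binom{4k}{2k}$
occurs together with harmonic numbers $\HH_n^{(r)}:=\sum_{j=1}^nj^{-r}$ (we write
$\HH_n$ when $r=1$). These values can be described by the multiple polylogarithms
\[
\Li_{s_1,\dots,s_d}(z_1,\dots,z_d):=\sum_{k_1>\dots>k_d>0}
\frac{z_1^{k_1}\cdots z_d^{k_d}}{k_1^{s_1}\cdots k_d^{s_d}},
\qquad s_1,\dots,s_d\in\mathbb Z_{>0}.
\]
If all the $z_j$ lie in the group $\mu_N$ of $N$-th roots of unity and
$(s_1,z_1)\ne(1,1)$, such a sum is a cyclotomic multiple zeta value (CMZV) of
level $N$ and weight $s_1+\dots+s_d$. Let $\ZZ_n(N)$ be the $\mathbb Q$-span of
the CMZVs of level $N$ and weight $n$.

Zhou \cite[Theorems~1.1 and~1.3]{Zhou} placed Sun's series, and their analogs of
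every order $r$, in explicit combinations of these spaces. That proof writes the
binomial coefficient as an integral and then sums under the integral sign, using
\begin{equation}\label{eq:Phi}
\Phi_r(w):=\frac{\Li_r(w)}{1-w}=\sum_{k=0}^\infty\HH_k^{(r)}w^k,\qquad
\Psi_r(w):=\frac{\Phi_r(w)+\Phi_r(-w)}2=\sum_{k=0}^\infty\HH_{2k}^{(r)}w^{2k}.
\end{equation}
For a binomial coefficient in the numerator, the outcome is $1/\pi$ times a
polylogarithmic integral whose weight is too high by one. The factor $1/\pi$ is
removed by wrapping a contour around the branch cuts. For $\binom{2k}k$, the
argument relies on \cite[Corollary~3.8]{ZhouMahler}, and the level is certified by
Au's software \cite{Au22}. For $\binom{3k}k$ and $\binom{4k}{2k}$, it relies on
Panzer's regularization \cite{Panzer}, and weight one requires a separate proof.

Here we write the \emph{harmonic number} as an integral instead, and sum the
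binomial series. This gives a convergent integral of elementary functions that has
the right weight from the start. In Section~\ref{sec:central} we obtain in this way
\cite[Theorem~1.1]{Zhou}, together with the case $r=1$.

\begin{Theorem}[series with $\binom{2k}k$]\label{thm:A}
Let $r\in\mathbb Z_{>0}$, and let $(M,d,N)$ be $(8,2,8)$ or $(16,3,12)$. Then
\begin{align}
\sum_{k=0}^\infty\frac{\binom{2k}k}{M^k}\HH_k^{(r)}
&=\oint_{|z|=1}\Phi_r\Big(\frac{(1+z)^2}{Mz}\Big)\frac{\D z}{2\pi\ii z}
\in\sqrt d\,\ZZ_r(N),\label{eq:A1}\\
\sum_{k=0}^\infty\frac{\binom{2k}k}{M^k}\HH_{2k}^{(r)}
&=\oint_{|z|=1}\Psi_r\Big(\frac{1+z^2}{\sqrt M\,z}\Big)\frac{\D z}{2\pi\ii z}
\in\sqrt d\,\ZZ_r(N).\label{eq:A2}
\end{align}
\end{Theorem}

In Section~\ref{sec:other} we prove the next two statements, which are
\cite[Theorems~1.3 and~1.7]{Zhou}. We denote Catalan's constant by $G$, and put
\[
\hbar_k:=3\HH_{3k}-2\HH_{2k}-\HH_k-3\log3,\qquad
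u_q:=\frac{X^q}{(1+X^q)^2},\qquad \Li_0(w):=\frac w{1-w}.
\]

\begin{Theorem}[series with $\binom{3k}k$ or $\binom{4k}{2k}$]\label{thm:B}\leavevmode
\begin{enumerate}
\item[$(a)$] Let $(w_k,W(t),\epsilon)$ be one of the triples
\[
(1,1,0),\qquad\big(\HH_{3k}-\HH_k+\tfrac1k,-\log t,1\big),\qquad
\big(\HH_{3k}-\HH_{2k},-\log(1-t),1\big).
\]
For $s\in\mathbb Z_{>0}$,
\begin{equation}\label{eq:Ba}
\sum_{k=1}^\infty\frac{w_k}{k^s2^k\binom{3k}k}
=\int_0^1\Li_{s-1}\Big(\frac{t(1-t)^2}2\Big)W(t)\frac{\D t}t.
\end{equation}
This number lies in $\ZZ_{s+\epsilon}(4)$ if $s>1$. If $s=1$, it equals, respectively,
\[
\frac\pi{10}-\frac{\log2}5,\qquad\frac{2G}5-\frac{\log^22}{10},\qquad
\frac{2G}5+\frac{\log^22}{10}-\frac{\pi\log2}{20}-\frac{\pi^2}{40}.
\]
\item[$(b)$] For $r\in\mathbb Z_{>0}$,
\begin{align}
\sum_{k=0}^\infty\frac{2^k\binom{3k}k}{27^k}\HH_k^{(r)}
&=\frac{3\sqrt3}{2\pi}\int_0^\infty\frac{\Phi_r(2u_3)\,\D X}{1+X^3}
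\in\ZZ_r(12)+\sqrt3\,\ZZ_r(12),\label{eq:Bb1}\\
\sum_{k=0}^\infty\frac{2^k\binom{3k}k}{27^k}\HH_{2k}^{(r)}
&=\frac{3\sqrt3}{\pi}\int_0^\infty\Psi_r\Big(\frac{\sqrt2x^3}{1+x^6}\Big)
\frac{x\,\D x}{1+x^6}\in\ZZ_r(24)+\sqrt3\,\ZZ_r(24),\label{eq:Bb2}\\
\sum_{k=0}^\infty\frac{2^k\binom{3k}k}{27^k}\hbar_k\HH_k^{(r)}
&=\frac{3\sqrt3}{2\pi}\int_0^\infty\frac{\Phi_r(2u_3)\log u_3\,\D X}{1+X^3}
\in\ZZ_{r+1}(12)+\sqrt3\,\ZZ_{r+1}(12),\label{eq:Bb3}\\
\sum_{k=0}^\infty\frac{2^k\binom{3k}k}{27^k}\hbar_k
&=\frac{3\sqrt3}{2\pi}\int_0^\infty\frac{\log u_3}{1-2u_3}\frac{\D X}{1+X^3}
\label{eq:Bb4}\\
&=-\frac{3+\sqrt3}2\log2-\sqrt3\log\big(2+\sqrt3\big)
\in\ZZ_1(12)+\sqrt3\,\ZZ_1(12).\notag
\end{align}
\item[$(c)$] For $r\in\mathbb Z_{>0}$,
\begin{align}
\sum_{k=0}^\infty\frac{\binom{4k}{2k}}{32^k}\HH_k^{(r)}
&=\frac{2\sqrt2}\pi\int_0^\infty\frac{\Phi_r(2u_4)X^2\,\D X}{1+X^4}
\in\sum_\pm\sqrt{1\pm\tfrac1{\sqrt2}}\,\ZZ_r(16),\label{eq:Bc1}\\
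\sum_{k=0}^\infty\frac{3^k\binom{4k}{2k}}{64^k}\HH_k^{(r)}
&=\frac{2\sqrt2}\pi\int_0^\infty\frac{\Phi_r(3u_4)X^2\,\D X}{1+X^4}
\in\ZZ_r(12)+\sqrt3\,\ZZ_r(12).\label{eq:Bc2}
\end{align}
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{Zhou}, the series \eqref{eq:Bc2} is placed at level $24$. Our statement
implies that one, since $\ZZ_r(12)\subseteq\ZZ_r(24)$. Apart from \eqref{eq:Ba},
the integrals displayed above play no part in our proofs of membership; we include
them because they belong to Zhou's statements. The explicit low-weight reductions
listed in the remarks of \cite{Zhou} are not treated here.
\end{Remark}

\begin{Theorem}[closed forms in weight one]\label{thm:C}
Let $0<\theta<\pi/2$.
\begin{enumerate}
\item[$(a)$] With $x=\frac4{27}\sin^2\theta$, $\alpha=\frac\theta3$ and
$D_\pm=\sqrt3\cos(\frac\pi6\pm\alpha)/\cos\theta$,
\begin{align}
\sum_{k=0}^\infty\binom{3k}k\HH_kx^k
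&=\sum_\pm D_\pm\log\frac{2\sin^2(\frac\pi3\pm\alpha)}{\sqrt3\sin(\frac\pi3\pm2\alpha)},
\label{eq:C1}\\
\sum_{k=0}^\infty\binom{3k}k\HH_{2k}x^k
&=\sum_\pm D_\pm\log\frac{\sin(\frac\pi3\pm\alpha)}{\sqrt3\sin(\frac\pi6\pm\alpha)},
\label{eq:C2}\\
\sum_{k=0}^\infty\binom{3k}k\hbar_kx^k
&=-2\sum_\pm D_\pm\log\big(2\sin(\tfrac\pi3\pm\alpha)\big).\label{eq:C3}
\end{align}
\item[$(b)$] With $C=\cos\frac\theta2$ and $S=\sin\frac\theta2$,
\begin{equation}\label{eq:C4}
\sum_{k=0}^\infty\binom{4k}{2k}\HH_k\frac{\sin^{2k}\theta}{16^k}
=\sum_\pm\frac1{C\pm S}\log\frac{(1+C\pm S)^2}{4C(C\pm S)}.
\end{equation}
\end{enumerate}
\end{Theorem}

The parameters of \cite[Theorem~1.7]{Zhou} are $\varphi=(\pi-2\theta)/3$ and
$\psi=(\pi-2\theta)/4$.

\begin{Remark}
The ingredients of our argument are known. Euler's integral for $\HH_k$ was applied
to such series, with $r=1$, by Nimbran \cite[Section~2.2]{Nimbran} and by Sun
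\cite[Section~2]{Sun}, who also recorded the generating function of $\binom{3k}k$
used below. Trigonometric substitutions and log-sine integrals are familiar tools
for (inverse) binomial sums \cite{DK,Patel,XZ}. The reduction of log-sine integrals
to polylogarithms is studied in \cite{BS,Umezawa}, and logarithms normalized to
vanish at the end of an arc also appear in \cite{Bachmann}. Lemma~\ref{lem:arc} can
be deduced from the main theorem of \cite{Au22}, but we prove it directly. For
Theorem~\ref{thm:B}\,(a) with $s>1$ we keep the argument of Au \cite{Au20,Au22} and
Zhou \cite{Zhou}, which is already short.
\end{Remark}

\section{Series with central binomial coefficients}\label{sec:central}

\subsection{Log-sine integrals between adjacent roots of unity}
Fix $N\ge3$ and $\zeta:=\ee^{2\pi\ii/N}$. We use the standard integral form of the
definition of CMZVs, obtained by expanding geometric series \cite{Goncharov}: up to
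sign, the CMZVs of weight $n$ and level $N$ are the absolutely convergent integrals
\begin{equation}\label{eq:I}
I(a_1,\dots,a_n):=\int_{1>t_1>\dots>t_n>0}\prod_{j=1}^n\frac{\D t_j}{t_j-a_j},
\qquad a_1\ne1,\quad a_n\ne0,
\end{equation}
with \emph{letters} $a_j\in\{0\}\cup\mu_N$.

If we split the domain of a product of two such integrals according to the order of
all the variables, we find $\ZZ_m(N)\ZZ_n(N)\subseteq\ZZ_{m+n}(N)$. The same
splitting shows, for letters $\alpha_i\ne0$, $\gamma_j\neq1$ and $\beta$, that
\begin{equation}\label{eq:sort}
\int_0^1\prod_{i=1}^p\Big(\int_0^t\frac{\D u}{u-\alpha_i}\Big)
\prod_{j=1}^q\Big(\int_t^1\frac{\D u}{u-\gamma_j}\Big)\frac{\D t}{t-\beta}
\in\ZZ_{p+q+1}(N),
\end{equation}
provided that $p\ge1$ if $\beta=0$ and $q\ge1$ if $\beta=1$. Indeed, the largest
variable then never has letter $1$, and the smallest never has letter $0$. Note
also that $\pi\ii\in\ZZ_1(N)$, because
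$\Li_1(\zeta)-\Li_1(\zeta^{-1})=(1-2/N)\pi\ii$.

Let $\Gamma$ be the short arc of the unit circle from $1$ to $\zeta$. Let
$\mathcal L$ be the $\mathbb Q$-span of the following functions on $\Gamma$:
\[
\ell_a(z):=\log\Big|\frac{z-a}{\zeta-a}\Big|,\qquad a\in\mu_N\smallsetminus\{\zeta\}.
\]

\begin{Lemma}\label{lem:arc}
Let $n\ge0$, $L_1,\dots,L_n\in\mathcal L$ and $b\in\mu_N\smallsetminus\{1\}$. If
$b=\zeta$, assume $n\ge1$. Then
\[
\int_\Gamma L_1\cdots L_n\,\D\log|z-b|\in\ZZ_{n+1}(N).
\]
\end{Lemma}

\begin{proof}
For $|z|=|a|=1$ we have $|z-a|^2=-(z-a)^2/(az)$, so
$\D\log|z-a|=\frac{\D z}{z-a}-\frac{\D z}{2z}$ along $\Gamma$. It therefore suffices
to treat $J:=\int_\Gamma\ell_{a_1}\cdots\ell_{a_n}\frac{\D z}{z-b}$, if we also allow
$b=0$. The same identity extends $\ell_a$ holomorphically to the sector bounded by
$\Gamma$ and the radii $[0,1]$, $[0,\zeta]$:
\begin{equation}\label{eq:ell}
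\ell_a(z)=\int_\zeta^z\Big(\frac1{u-a}-\frac1{2u}\Big)\D u
=\log\Big(1-\frac za\Big)-\frac12\log z+\kappa_a,
\end{equation}
where $\kappa_a=\Li_1(\zeta/a)+\pi\ii/N\in\ZZ_1(N)$. On the radius $z=\xi t$, with
$\xi\in\{1,\zeta\}$, we have
\begin{equation}\label{eq:radius}
\log\Big(1-\frac za\Big)=\int_0^t\frac{\D u}{u-a/\xi},\qquad
\log z=\log\xi-\int_t^1\frac{\D u}u,\qquad
\frac{\D z}{z-b}=\frac{\D t}{t-b/\xi}.
\end{equation}

Let $b\neq0$. On the closed sector, the integrand of $J$ is singular at most at $0$
and $1$, where it grows at most like a power of a logarithm. (If $b=\zeta$, the zero
of $\ell_{a_1}$ cancels the pole.) By Cauchy's theorem, $J=\int_0^\zeta-\int_0^1$
along the radii. On a radius with $\xi\ne b$, insert \eqref{eq:radius} and multiply
out. Each term is an integral \eqref{eq:sort} with $\beta\notin\{0,1\}$, times a
rational number and constants from $\ZZ_1(N)$, and has total weight $n+1$. If
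$\xi=b=\zeta$, insert instead
$\ell_a(\zeta t)=-\int_t^1\big(\frac1{u-a/\zeta}-\frac1{2u}\big)\D u$, which leads
to \eqref{eq:sort} with $\beta=1$ and $q=n\geq1$.

Let $b=0$, and multiply out the last expression in \eqref{eq:ell}. In a term
containing a factor $\log(1-z/a)$, this factor cancels the pole at $0$, and the
preceding argument applies with $\beta=0$ and $p\ge1$. The other terms are covered by
$\int_\Gamma\log^mz\,\D z/z=(2\pi\ii/N)^{m+1}/(m+1)\in\ZZ_{m+1}(N)$.
\end{proof}

\subsection{Euler's integral, and levels 8 and 12}

\begin{Lemma}\label{lem:euler}
Suppose that $g(\phi)=\sum_{k\ge0}c_k\sin^{2k}\phi$ converges for $|\phi|<\pi/2$. Let
$0<\theta<\pi/2$, $r\in\mathbb Z_{>0}$ and $m\in\{1,2\}$, and put $y:=\sin^{2/m}\phi$,
$y_0:=\sin^{2/m}\theta$. Then
\begin{equation}\label{eq:euler}
\sum_{k=0}^\infty c_k\HH_{mk}^{(r)}\sin^{2k}\theta
=\frac1{(r-1)!}\int_{\phi=0}^{\theta}\Big(\log\frac{y_0}y\Big)^{r-1}\,
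\frac{g(\phi)-g(\theta)}{y-y_0}\,\D y.
\end{equation}
\end{Lemma}

\begin{proof}
Summing $(r-1)!\,j^{-r}=\int_0^1t^{j-1}(-\log t)^{r-1}\D t$ over $1\le j\le mk$ gives
\[
(r-1)!\,\HH_{mk}^{(r)}=\int_0^1(-\log t)^{r-1}\frac{1-t^{mk}}{1-t}\,\D t.
\]
Put $t=y/y_0$, multiply by $c_k\sin^{2k}\theta$, and sum over $k$. Sum and integral
can be interchanged, since the last integrand is nonnegative and the series in
\eqref{eq:euler} converges absolutely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equalities follow by integrating \eqref{eq:Phi} termwise, because
$\binom{2k}k$ is the constant term of both $(1+z)^{2k}/z^k$ and $(z+1/z)^{2k}$.

Take $g(\phi)=\sum_k\binom{2k}k4^{-k}\sin^{2k}\phi=1/\cos\phi$ and $\theta=2\pi/N$.
Then $\frac14\sin^2\theta=1/M$, so \eqref{eq:euler} evaluates the two series in
question. With $z=\ee^{\ii\phi}$, the path of integration is $\Gamma$, and
$\log(y_0/y)=-\frac2m(\ell_1+\ell_{-1})\in\mathcal L$. Moreover,
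\[
\cos\theta\,\frac{g(\phi)-g(\theta)}{y-y_0}\,\D y=
\begin{cases}
\dfrac{2\sin\phi\,\D\phi}{\cos\phi+\cos\theta}
=-2\,\D\log|z+\zeta|-2\,\D\log|z+\zeta^{-1}|,&m=1,\\[3mm]
\tan\dfrac{\phi+\theta}2\,\D\phi=-2\,\D\log|z+\zeta^{-1}|,&m=2.
\end{cases}
\]
Since $-\zeta^{\pm1}\in\mu_N\smallsetminus\{1,\zeta\}$, Lemma~\ref{lem:arc} places both
series in $\ZZ_r(N)/\cos\theta=\sqrt d\,\ZZ_r(N)$.
\end{proof}

\section{Series with $\binom{3k}k$ and $\binom{4k}{2k}$}\label{sec:other}

\subsection{Beta integrals and generating functions}\label{sec:gf}
We first dispose of the equalities between series and integrals in
Theorem~\ref{thm:B}. The beta function and its two partial derivatives at
$(k,2k+1)$ give $\int_0^1t^{k-1}(1-t)^{2k}W(t)\,\D t=w_k/\big(k\binom{3k}k\big)$.
Likewise, the formula
$\int_0^\infty u_q^k\frac{X^{p-1}\D X}{1+X^q}
=\frac1q\mathrm B\big(k+\frac pq,k+1-\frac pq\big)$ gives
\[
\frac{3\sqrt3}{2\pi}\int_0^\infty\frac{u_3^k\,\D X}{1+X^3}=\frac{\binom{3k}k}{27^k},
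\qquad
\frac{2\sqrt2}\pi\int_0^\infty\frac{u_4^kX^2\,\D X}{1+X^4}=\frac{\binom{4k}{2k}}{64^k}
\]
for real $k>-\frac14$. Differentiating the first of these in $k$ inserts $\log u_3$
on the left and $\hbar_k$ on the right. All the equalities now follow by summation
over $k$, with $X=x^2$ in \eqref{eq:Bb2}. Each summation is justified because its
terms have a fixed sign.

For the rest we need generating functions. The classical identity
${}_2F_1(a,1-a;\frac12;\sin^2\phi)=\cos((2a-1)\phi)/\cos\phi$ for $|\phi|<\pi/2$
\cite[Section~15.4]{DLMF} reads, at $a=\frac13$ and $a=\frac14$,
\begin{equation}\label{eq:gf}
\sum_{k=0}^\infty\binom{3k}k\Big(\frac{4\sin^2\phi}{27}\Big)^k
=\frac{\cos\frac\phi3}{\cos\phi}=:f_3(\phi),\qquad
\sum_{k=0}^\infty\binom{4k}{2k}\frac{\sin^{2k}\phi}{16^k}
=\frac{\cos\frac\phi2}{\cos\phi}=:f_4(\phi).
\end{equation}
Outside this range of $\phi$, we define $f_3$ and $f_4$ by the quotients of cosines.

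\begin{Lemma}\label{lem:h}
For $|\phi|<\pi/2$ and $\sigma_\pm:=2\sin\frac{\pi\pm\phi}3$,
\[
h(\phi):=\sum_{k=0}^\infty\binom{3k}k\hbar_k\Big(\frac{4\sin^2\phi}{27}\Big)^k
=2\sum_\pm\big[f_3(\phi\pm\pi)-f_3(\phi)\big]\log\sigma_\pm.
\]
\end{Lemma}

\begin{proof}
Both sides are analytic, so we may take $\phi$ small. For real $p$, let $T=T_p(x)$
be the solution of $T=1+xT^p$ near $T=1$. Lagrange's formula
\cite[(5.61)]{GKP} states that
\[
\sum_{k=0}^\infty\binom{pk+a}kx^k=\frac{T^a}{1-p+p/T}
\]
for small $x$. Put $\tau:=2\sin\phi/\sqrt{27}$ and $\sigma_0:=2\sin\frac\phi3$. The
triple-angle formulas $\sigma_0(3-\sigma_0^2)=2\sin\phi$ and
$\sigma_\pm(3-\sigma_\pm^2)=\mp2\sin\phi$ say that
\[
T_3(\tau^2)=\frac3{3-\sigma_0^2}=\frac3{\sigma_+\sigma_-},\qquad
T_{3/2}(\mp\tau)=\frac3{\sigma_\pm^2}.
\]
The corresponding values of $(1-p+p/T)^{-1}$ are $1/(1-\sigma_0^2)=f_3(\phi)$ and
$-2/(1-\sigma_\pm^2)=-2f_3(\phi\pm\pi)$. Differentiate Lagrange's formula at $a=0$,
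and take the even part in $\tau$ when $p=\frac32$:
\begin{align*}
\sum_{k=0}^\infty\binom{3k}k(\HH_{3k}-\HH_{2k})\tau^{2k}
&=f_3(\phi)\log\frac3{\sigma_+\sigma_-},\\
\sum_{k=0}^\infty\binom{3k}{2k}(\HH_{3k}-\HH_k)\tau^{2k}
&=-\sum_\pm f_3(\phi\pm\pi)\log\frac3{\sigma_\pm^2}.
\end{align*}
Add twice the first line to the second, and subtract $3f_3(\phi)\log3$. On the right,
the terms in $\log3$ cancel because $f_3(\phi+\pi)+f_3(\phi-\pi)=-f_3(\phi)$.
\end{proof}

\subsection{Levels 4, 12, 16 and 24}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(a)]
Put $P(t):=t(1-t)^2/2$, so that $1-P(t)=(1-t/2)(1+t^2)$. Then
\[
\Li_1(P(t))=-\sum_{c\in\{2,\ii,-\ii\}}\int_0^t\frac{\D u}{u-c},\qquad
\Li_{j+1}(P(t))=\int_0^t\Li_j(P(u))\Big(\frac1u+\frac2{u-1}\Big)\D u.
\]
For $s>1$ and $W=1$, this makes \eqref{eq:Ba} an integer combination of integrals
$I(0,a_2,\dots,a_{s-1},c)$ with $a_j\in\{0,1\}$. The factor $W=\int_t^1\D u/u$ or
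$W=-\int_0^t\D u/(u-1)$ adds one variable. After ordering the variables as in
\eqref{eq:sort}, we have convergent integrals \eqref{eq:I} of weight $s+\epsilon$,
each with letters in $\{0,1,c\}$ for a single $c$. If $c=\pm\ii$, they have level
$4$. If $c=2$, the substitution $t_j\mapsto1-t_j$ moves the letters into $\{1,0,-1\}$.

For $s=1$, we have
$\Li_0(P(t))/t=\frac15\RE\big(\frac1{2-t}+\frac{4+2\ii}{\ii-t}\big)$. For the three
choices of $W$, the integral $\int_0^1W(t)\,\D t/(c-t)$ equals $\Li_1(\frac1c)$,
$\Li_2(\frac1c)$ and $-\Li_2(\frac1{1-c})$. The stated values follow from
$\Li_2(-1)=-\frac{\pi^2}{12}$, $\Li_2(-\ii)=-\frac{\pi^2}{48}-\ii G$ and Landen's
identity $\Li_2(\frac1c)+\Li_2(\frac1{1-c})=-\frac12\log^2(1-\frac1c)$ at $c=2$ and
$c=\ii$.
\end{proof}

For the remaining parts we apply Lemma~\ref{lem:euler} to \eqref{eq:gf}. We choose a
variable $z$ in which $y$ is a Laurent polynomial and $g$ is a rational function
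$F(z)$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\text{case}&g&m&z&y&F(z)\\\hline
\text{I}&f_3&1&\ee^{2\ii\phi/3}&(2-z^3-z^{-3})/4&1/(z-1+z^{-1})\\
\text{II}&f_3&2&\ee^{\ii\phi/3}&(z^3-z^{-3})/(2\ii)&1/(z^2-1+z^{-2})\\
\text{III}&f_4&1&\ee^{\ii\phi/2}&(2-z^4-z^{-4})/4&(z+z^{-1})/(z^2+z^{-2})
\end{array}
\]
For now let $\theta\in(0,\pi/2)$ be arbitrary, and write $\zeta$ for the value of $z$
at $\phi=\theta$. Let $B$ be the set of roots of $y(z)=y_0$. These roots come from
angles $\phi\equiv\pm\theta\pmod\pi$, so they are simple and lie on the unit circle.
Along that circle,
\begin{equation}\label{eq:pf}
A(z)\frac{\D y}{y-y_0}=\sum_{b\in B}A(b)\,\D\log|z-b|
\end{equation}
holds for $A=1$ and for $A=F$. For $A=1$ this is the factorization of $y-y_0$. For
$A=F$, note that $F$ vanishes at $0$ and $\infty$, and that its poles are cancelled
by the factor $\cos\phi$ in $\D y/\D\phi$. Hence
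$F\,\D y/(y-y_0)=\sum_{b\in B}F(b)\,\D z/(z-b)$ by partial fractions. As $F$ and $y$
are real on the circle, the real part of this identity is \eqref{eq:pf}.

With $A=F-F(\zeta)$ in \eqref{eq:pf}, formula \eqref{eq:euler} becomes
\begin{equation}\label{eq:main}
\sum_{k=0}^\infty c_k\HH_{mk}^{(r)}\sin^{2k}\theta
=\sum_{b\in B\smallsetminus\{\zeta\}}\frac{F(b)-F(\zeta)}{(r-1)!}
\int_{\phi=0}^\theta\Big(\log\frac{y_0}y\Big)^{r-1}\D\log|z-b|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(b) and (c)]
Choose the case and the angle as in the following table, so that
$\zeta=\ee^{2\pi\ii/N}$. Since $g$ is even, each $F(b)$ with $b\in B$ is one of the
numbers in the last column.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\text{series}&\text{case}&\theta&N&g(\theta+j\pi),\ j\in\mathbb Z\\\hline
\eqref{eq:Bb1}&\text{I}&\pi/4&12&(1\pm\sqrt3)/2,\ \ {-1}\\
\eqref{eq:Bb2}&\text{II}&\pi/4&24&(1\pm\sqrt3)/2,\ \ {-1}\\
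\eqref{eq:Bc1}&\text{III}&\pi/4&16&\pm(1+1/\sqrt2)^{1/2},\ \ {\pm(1-1/\sqrt2)^{1/2}}\\
\eqref{eq:Bc2}&\text{III}&\pi/3&12&\pm\sqrt3,\ \ {\pm1}
\end{array}
\]
The zeros of $y$ come from angles $\phi\in\pi\mathbb Z$. As $\pi$ is an integer
multiple of $\theta$, these zeros and the points of $B$ are powers of $\zeta$. Also
$y(1)=0\ne y(\zeta)$. Thus $B\subseteq\mu_N\smallsetminus\{1\}$, and
$\log(y_0/y)=-\sum_a\ell_a\in\mathcal L$, where $a$ runs over the zeros of $y$ with
multiplicity. By Lemma~\ref{lem:arc}, every integral in \eqref{eq:main} lies in
$\ZZ_r(N)$. This proves the four statements in the table.

Formula \eqref{eq:Bb4} is Lemma~\ref{lem:h} at $\phi=\pi/4$. There
$\sigma_+^2=2+\sqrt3$ and $\sigma_-^2=2$, and the values of $f_3$ at $\phi$,
$\phi+\pi$, $\phi-\pi$ are $\frac{1+\sqrt3}2$, $\frac{1-\sqrt3}2$, $-1$.

Finally, in case I with $\theta=\pi/4$, Lemma~\ref{lem:h} reads
\[
h=\sum_{a=\ee^{\pm2\pi\ii/3}}A_a(z)\log|z-a|,\qquad A_a(z):=2F(z/a)-2F(z).
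\]
The rotation $z\mapsto z/a$ preserves $y$ and $B$. Hence \eqref{eq:pf} holds for
$A=A_a$, and $A_a(b)\in\mathbb Q+\mathbb Q\sqrt3$ for $b\in B$. We have
$\log|z-a|=\ell_a(z)+\lambda_a$, where
$\lambda_a:=\log|\zeta-a|=-\frac12[\Li_1(\zeta/a)+\Li_1(a/\zeta)]\in\ZZ_1(12)$. This
gives the membership in \eqref{eq:Bb4}, and also
\[
\frac{h(\phi)-h(\theta)}{y-y_0}\,\D y
=\sum_a\sum_{b\in B}\Big\{A_a(b)\,\ell_a(z)+\big[A_a(b)-A_a(\zeta)\big]\lambda_a\Big\}
\,\D\log|z-b|.
\]
Insert this in \eqref{eq:euler} with $g=h$. For $b=\zeta$, only the term with the
factor $\ell_a$ survives. So Lemma~\ref{lem:arc} applies to every term, and
\eqref{eq:Bb3} follows.
\end{proof}

\subsection{Weight one at an arbitrary angle}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $D_\pm=f_3(\theta)-f_3(\theta\pm\pi)$, so \eqref{eq:C3} is Lemma~\ref{lem:h}.
For $r=1$, the right-hand side of \eqref{eq:main} equals
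\[
\sum_{b\in B\smallsetminus\{\zeta\}}\big[F(\zeta)-F(b)\big]\log\Big|\frac{1-b}{\zeta-b}\Big|.
\]
The set $B$ splits into pairs on which $F$ is constant. They are
$\{\ee^{\ii\beta},\ee^{-\ii\beta}\}$ in cases I and III, and
$\{\ee^{\ii\beta},-\ee^{-\ii\beta}\}$ in case II. The pair containing $\zeta$
contributes nothing. For any other pair, the two logarithms add up to
\[
\log\Big|\frac{1-\cos\beta}{\RE\zeta-\cos\beta}\Big|\quad\text{(cases I and III)},
\qquad
\log\Big|\frac{\sin\beta}{\sin\alpha-\sin\beta}\Big|\quad\text{(case II)}.
\]
In case I these pairs have $\beta=2\alpha\pm\frac{2\pi}3$, and in case II they have
$\beta=\alpha\mp\frac{2\pi}3$. In both cases their coefficients are $D_\pm$, which
gives \eqref{eq:C1} and \eqref{eq:C2}. In case III they have $\cos\beta=-S$, $S$, $-C$,
with coefficients $\frac1{C+S}$, $\frac1{C-S}$, $\frac1{C+S}+\frac1{C-S}$. Since
$2(1+C)(1\pm S)=(1+C\pm S)^2$, this gives \eqref{eq:C4}.
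\end{proof}

The integral forms of these four series in \cite[Theorem~1.7]{Zhou} follow by the
termwise summation of Section~\ref{sec:gf}.

\begin{thebibliography}{99}

\bibitem{Au20} Au K.C., Evaluation of one-dimensional polylogarithmic integral, with
applications to infinite series, arXiv:2007.03957.

\bibitem{Au22} Au K.C., Iterated integrals and multiple polylogarithm at algebraic
arguments, arXiv:2201.01676.

\bibitem{Bachmann} Bachmann H., Shifted log-sine integrals and multiple zeta values,
arXiv:2609.27834.

\bibitem{BS} Borwein J.M., Straub A., Special values of generalized log-sine
integrals, in Proceedings of ISSAC 2011, ACM, New York, 2011, arXiv:1103.4298.

\bibitem{DK} Davydychev A.I., Kalmykov M.Yu., Massive Feynman diagrams and inverse
binomial sums, \emph{Nuclear Phys.~B} \textbf{699} (2004), 3--64.

\bibitem{Goncharov} Goncharov A.B., Multiple polylogarithms, cyclotomy and modular
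complexes, \emph{Math. Res. Lett.} \textbf{5} (1998), 497--516.

\bibitem{GKP} Graham R.L., Knuth D.E., Patashnik O., Concrete mathematics, 2nd ed.,
Addison-Wesley, Reading, MA, 1994.

\bibitem{Nimbran} Nimbran A.S., Sums of series involving central binomial
coefficients \& harmonic numbers, arXiv:1806.03998.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions,
\texttt{https://dlmf.nist.gov}.

\bibitem{Panzer} Panzer E., Algorithms for the symbolic integration of
hyperlogarithms with applications to Feynman integrals, \emph{Comput. Phys. Commun.}
\textbf{188} (2015), 148--166.

\bibitem{Patel} Patel S.N., Weighted derivative sums of a gamma quotient: Sun's
conjecture and cyclotomic specializations, arXiv:2607.15303.

\bibitem{Sun} Sun Z.-W., Series with summands involving harmonic numbers, in
Combinatorial and Additive Number Theory VI, \emph{Springer Proc. Math. Stat.},
Vol.~464, Springer, Cham, 2025, 413--460, arXiv:2210.07238.

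\bibitem{Umezawa} Umezawa R., Evaluation of iterated log-sine integrals in terms of
multiple polylogarithms, arXiv:1912.07201.

\bibitem{XZ} Xu C., Zhao J., Some variants of Ap\'ery-type series and level four
colored multiple zeta values, arXiv:2203.00777.

\bibitem{ZhouMahler} Zhou Y., Hyper-Mahler measures via Goncharov--Deligne cyclotomy,
arXiv:2210.17243.

\bibitem{Zhou} Zhou Y., Sun's series via cyclotomic multiple zeta values,
\emph{SIGMA} \textbf{19} (2023), 074, 20~pages, arXiv:2306.04638.

\end{thebibliography}

\end{document}
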